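\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CT}{\mathcal T}
\newcommand{\CF}{\mathcal F}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\la}{\mathtt a}
\newcommand{\lb}{\mathtt b}
\newcommand{\bp}{\mathbf p}
\newcommand{\bS}{\mathbf S}

\begin{document}

\title{Four Tiles in the Plane and a Tiles Theorem in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Jackson, Krohne and Seward characterized the subshifts of finite type that receive a continuous equivariant map from the free part of $2^{\Z^2}$ in terms of colorings of twelve rectangular tiles. We show that, after a shear of $\Z^2$, four tiles are enough. We also prove a tiles theorem for every $\Z^d$, with at most $576(d+1)^4$ boxes cut from $3(d+1)^2+1$ tori. Its proof uses equivariant topology to show that three periodic patterns, and transitions between them, suffice in all dimensions. As applications, any three cubes with pairwise coprime sides tile the free part of $2^{\Z^d}$ continuously, and for $d\ge2$ no tiles theorem can have fewer than three boxes.
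\end{abstract}

\maketitle

\section*{Introduction}

Continuous combinatorics asks which locally checkable structures, such as colorings, matchings and tilings, can be placed on all orbits of a free action by a continuous rule. For $\Z^d$ the general form of the question is whether a given subshift of finite type $Y$ receives a continuous equivariant map from $F(2^{\Z^d})$, the free part of the shift. When it does, we call $Y$ \emph{continuously solvable}.

Gao, Jackson, Krohne and Seward \cite{GJKS} answered this question for $d\le 2$. Their Twelve Tiles Theorem \cite[Theorem 2.3.5]{GJKS} lists twelve rectangles, depending on parameters $n,p,q$, together with identifications along their boundaries. A subshift of finite type is continuously solvable exactly when the rectangles can be colored according to its rules for some admissible parameters, and in that case they can be so colored for all large parameters. This theorem remains the working tool in the plane; see \cite{W} for a recent use. For $d\ge3$, \cite[\S2.7]{GJKS} proves only a necessary condition and leaves the general theorem unformulated. Bernshteyn \cite[Theorem 1.14]{B} later found finite test graphs for every countable group, but those graphs are not presented as unions of a bounded number of boxes.

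We improve the Twelve Tiles Theorem in both the number of tiles and the dimension.

Our first main result, Theorem~\ref{four}, replaces the twelve tiles by four. The price is one extra parameter, a shear $(x,y)\mapsto(x+Ry,y)$ of the plane, so that in the original coordinates our tiles are parallelograms. The shear lets the boundary patterns be constant along columns, and this removes six of the twelve tiles. Four of the remaining six act as rewriting rules on words, and we simulate them by two rules.

Our second main result, Theorem~\ref{main}, is a tiles theorem for every $d$. A direct imitation of the planar list would contain $2^d$ torus tiles before any others are counted, whereas our list has size polynomial in $d$. The saving comes from the fact that a two-parameter family of periodic points, filling a triangle whose corners have pairwise coprime periods, is enough in every dimension. To prove this we adapt the equivariant maps of degree zero constructed by Conner and Floyd \cite{CF}. The use of such a map to remove all equivariant obstructions is also a known idea; see \cite{AK}.

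The same topology gives a new result on tilings. Chandgotia and Thorat \cite{CT} determined which finite sets of rectangles tile $F(2^{\Z^2})$ continuously. In higher dimensions the available sufficient condition is that the tiles can fill every large box. Theorem~\ref{cubes} shows that three cubes with pairwise coprime sides always tile continuously, although for $d\ge3$ they fail that condition.

Finally, Theorem~\ref{lower} shows that for $d\ge2$ a tiles theorem needs at least three boxes, and at least four if two of them are torus tiles. The optimal number in the plane is therefore three or four. We have not been able to exclude three in general, and we do not claim that our bound for $d\ge3$ has the right order.

Section~\ref{s:basic} fixes terminology and collects standard tools. Section~\ref{s:four} treats the four tiles theorem and Section~\ref{s:high} the theorem for $\Z^d$. These two sections are independent of each other, and each gives the statement, then the negative direction, then the positive direction. Section~\ref{s:app} contains the applications.

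\section{Basic definitions and results}\label{s:basic}

\subsection{Shift actions and markers}

Intervals are intervals of integers unless we say otherwise, and $\|\cdot\|$ is the maximum norm. The group $\Z^d$ acts on functions with domain $\Z^d$ by $(v\cdot x)(z)=x(z+v)$. We write $F$ for $F(2^{\Z^d})$, and for $x\in F$ we call $\|v\|$ the distance from $x$ to $v\cdot x$. A subshift of finite type $Y\subseteq\Sigma^{\Z^d}$ is given by a finite list of forbidden patterns. It has \emph{width at most $n$} if the domain of each of them fits in a translate of $[0,n]^d$. We always take $n\ge1$.

The following lemma is standard; compare \cite{GJ}.

\begin{lem}\label{greedy}
Let $S\ge1$.
\begin{enumerate}
\item[(a)] Suppose $M\subseteq F$ is clopen and each point of $M$ has at most $k$ other points of $M$ within distance $S$. Then there is a continuous $\chi\colon M\to[0,k]$ that takes different values at distinct points within distance $S$.
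\item[(b)] There is a clopen $M\subseteq F$ such that no two distinct points of $M$ are within distance $S$, and every point of $F$ is within distance $S$ of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
By freeness, $F$ is a disjoint union of clopen sets $V_0,V_1,\dots$, none of which has two points within distance $S$. Color the sets $M\cap V_j$ in order, giving each point the least color not yet used within distance $S$. This proves (a). For (b), apply the procedure to all of $F$ and take the points of color $0$.
\end{proof}

\subsection{Tile systems}

Fix $n$. For a box $B=\prod_i[s_i,t_i)$ put
\[
B^+=B+[0,n]^d,\qquad B^\circ=\prod_i[s_i+n,t_i).
\]
The \emph{collar} of $B$ is $B^+\setminus B^\circ$. Every point $z$ of the collar has a coordinate $z_i\in\{s_i,t_i\}+[0,n)$. Two disjoint boxes are separated in some coordinate, and so
\begin{equation}\label{collar}
B\cap B'=\varnothing\quad\Longrightarrow\quad B^+\cap B'^+\text{ is contained in the collar of }B.
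\end{equation}

\begin{defn}
A \emph{tile} of width $n$ is a box $B$ with a labeling $\lambda\colon B^+\to V$, considered up to translation. A \emph{tile system} $\CT$ is a finite set of tiles with a common finite label set $V$. A \emph{$\CT$-tiling} is a family of translates of tiles whose boxes partition $\Z^d$ and whose labelings agree wherever two of them are defined.

A \emph{continuous $\CT$-tiling} assigns a $\CT$-tiling to each $x\in F$ equivariantly, so that the tile covering the origin and its position are locally constant in $x$. A \emph{coloring} of $\CT$ is a map $g\colon V\to\Sigma$. It \emph{respects} $Y$ if no $g\circ\lambda$ contains a forbidden pattern of $Y$.
\end{defn}

Identifying equally labeled points of the grid graphs $B^+$ gives a finite graph, and the twelve tiles graph of \cite{GJKS} arises in this way. By \eqref{collar}, labels outside the collars have no effect on which tilings exist.

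\begin{lem}\label{easy}
Let $Y$ have width at most $n$. If a tile system of width $n$ has a continuous tiling and a coloring that respects $Y$, then $Y$ is continuously solvable.
\end{lem}

\begin{proof}
A tiling labels all of $\Z^d$. Compose this labeling with the coloring. Each window $z+[0,n]^d$ lies in $B^+$, where $B$ is the box containing $z$, so no forbidden pattern appears.
\end{proof}

\subsection{Local rules}

We use the following result in place of the hyper-aperiodic elements of \cite{GJKS}.

\begin{thm}[Bernshteyn, and independently Seward; {\cite[Theorem 1.12]{B}}]\label{univ}
If a subshift of finite type $Y$ is continuously solvable, then every free continuous action of $\Z^d$ on a zero-dimensional Polish space has a continuous equivariant map to $Y$.
\end{thm}

Let $C_{r,K}$ be the space of \emph{$r$-proper} colorings $\kappa\colon\Z^d\to[1,K]$, meaning those with $\kappa(z)\ne\kappa(z')$ whenever $0<\|z-z'\|\le r$.

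\begin{lem}\label{rule}
If $Y$ is continuously solvable, there is $r\ge1$ with the following property. For every $K$ there are $w\ge1$ and an equivariant map $\Phi\colon C_{r,K}\to Y$ such that $\Phi(\kappa)(0)$ depends only on the restriction of $\kappa$ to $[-w,w]^d$.
\end{lem}

\begin{proof}
Put $X_s=C_{s,(2s+1)^d}$. The space $\prod_{s\ge1}X_s$ is nonempty, compact and zero-dimensional, and the action on it is free. Theorem~\ref{univ} maps it to $Y$. By compactness and equivariance, this map factors through $\prod_{s\le r}X_s$ for some $r$.

Given $\kappa\in C_{r,K}$ and $s\le r$, run through the color classes of $\kappa$ in order and give each point the least new color not yet assigned within distance $s$. This defines a continuous equivariant map $C_{r,K}\to X_s$. Composing gives $\Phi$, and compactness gives $w$.
\end{proof}

\section{The four tiles theorem}\label{s:four}

In this section $d=2$.

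\subsection{Statement of the four tiles theorem}

Fix $p,q>n$. We work with words in two letters $\la,\lb$ of \emph{lengths} $p$ and $q$. The length $|u|$ of a word $u$ is the sum of the lengths of its letters, and we lay the letters out consecutively on $[0,|u|)$. Define a labeling $\hat u$ of $[0,|u|+n)$ as follows. The point $j$ steps from the start of a letter $\mathtt z$ gets the label $\times_j$ if $0\le j<n$, and the label $(\mathtt z,j)$ if $n\le j<|\mathtt z|$. The point $|u|+j$ gets the label $\times_j$.

When $|u|=|v|$, the tile $[u\to v]$ of height $h$ has box $[0,|u|)\times[0,h)$ and these labels:
\begin{itemize}
\item each of the rows $0\le y<n$ is labeled by $\hat u$;
\item each of the rows $h\le y<h+n$ is labeled by $\hat v$;
\item for $0\le j<n$, the columns $x=j$ and $x=|u|+j$ are labeled $\times_j$ throughout;
\item every other point has a private label, used nowhere else.
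\end{itemize}
Put $\mu=(p+1)q$. The system $\CF_{n,p,q}$ consists of the following four tiles.
\[
\begin{array}{c|c|c}
\text{tile}&\text{bottom}\to\text{top}&\text{height}\\ \hline
T_1&\la\to\la&1\\
T_2&\lb\to\lb&1\\
T_3&\lb^p\to\la^q&p\\
T_4&\la^{\mu}\lb\la\to\la\lb^{p^2+p+1}&p
\end{array}
\]
The two words of $T_4$ both have length $p+(p^2+p+1)q$. In each of $T_1$ and $T_2$, all $n+1$ rows are labeled alike.

For $R\ge0$ let $\theta(x,y)=(x+Ry,y)$ and $Y^R=\{\omega\circ\theta^{-1}:\omega\in Y\}$, with the forbidden patterns of $Y$ transported by $\theta$. If $Y$ has width at most $n_0$, then $Y^R$ has width at most $(R+1)n_0$. Since $\theta$ is an automorphism of $\Z^2$, $Y$ is continuously solvable if and only if $Y^R$ is.

\begin{thm}[Four tiles theorem]\label{four}
For a subshift of finite type $Y\subseteq\Sigma^{\Z^2}$ of width at most $n_0$, these conditions are equivalent.
\begin{enumerate}
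\item $Y$ is continuously solvable.
\item For some $R\ge0$, some $n\ge(R+1)n_0$ and some coprime $p,q>n$, the system $\CF_{n,p,q}$ has a coloring that respects $Y^R$.
\item For all sufficiently large $R$, all $n\ge(R+1)n_0$, and all $p,q$ sufficiently large in terms of $R$ and $n$, the system $\CF_{n,p,q}$ has a coloring that respects $Y^R$.
\end{enumerate}
\end{thm}

Clearly (3) implies (2). As in \cite{GJKS}, we call (1)$\Rightarrow$(3) the negative direction and (2)$\Rightarrow$(1) the positive direction.

\subsection{Proof of the negative direction}

Take $r$ from Lemma~\ref{rule}. Let $R>r$, $\rho=r(R+1)$ and $K=2\rho+3$, and let $\Phi$ be the corresponding rule. Call $\kappa\colon\Z^2\to[1,K]$ \emph{good} if
\[
\kappa(x,y)\ne\kappa(x',y')\quad\text{whenever } 0<|x-x'|\le\rho\text{ and }|y-y'|\le r.
\]
If $0<\|z\|\le r$, the first coordinate of $\theta(z)$ is nonzero and has absolute value at most $\rho$. So $\kappa\circ\theta$ is $r$-proper for good $\kappa$, and
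\[
\Psi(\kappa)=\Phi(\kappa\circ\theta)\circ\theta^{-1}\in Y^R .
\]
The map $\Psi$ is equivariant. After increasing $w$, the value $\Psi(\kappa)(0)$ depends only on the restriction of $\kappa$ to $[-w,w]^2$.

Consider the color sequences $Z=(1,\dots,\rho+1)$ and $Z'=(1,\dots,\rho+2)$. In any concatenation of them, equal colors are more than $\rho$ apart. Their lengths are coprime. Hence for all large $p,q$ we can choose concatenations of lengths $p$ and $q$ that both begin and end with $n+w$ copies of $Z$.

Substitute these for $\la$ and $\lb$ in the bi-infinite word $\cdots\la\la\,u\,\la\la\cdots$, with $u$ starting at $0$, and call the result $\kappa_u\colon\Z\to[1,\rho+2]$. The common beginnings and ends ensure that
\begin{equation}\label{det}
\text{for }x\in[0,|u|+n),\text{ the label }\hat u(x)\text{ determines }\big(\kappa_u(x+i)\big)_{|i|\le w}.
\end{equation}

Put $y_0=\lfloor p/2\rfloor$, and assume $y_0\ge n+w+r$. To each of the four tiles $[u\to v]$ associate the coloring
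\[
\kappa(x,y)=\begin{cases}
\kappa_u(x)&\text{if }y<y_0,\\
\rho+3+(x\bmod(\rho+1))&\text{if }y_0\le y<y_0+r\text{ and }\kappa_u(x)\ne\kappa_v(x),\\
\kappa_v(x)&\text{otherwise.}
\end{cases}
\]
We check that $\kappa$ is good. Take two points as in the definition. The second case uses colors of its own and repeats them only at horizontal distances greater than $\rho$, so we may assume that neither point falls under it. If both have $y\ge y_0$, both are colored by $\kappa_v$. Otherwise both have $y<y_0+r$, and both are colored by $\kappa_u$. Either way their colors differ.

Now color each enlarged box by its $\Psi(\kappa)$. Consider a point whose label is not private. On the square of radius $w$ around it, $\kappa$ is constant along columns, and by \eqref{det} its rows are determined by the label. For $T_1$ and $T_2$ this holds because $u=v$. For the top and bottom rows of $T_3$ and $T_4$ it holds by the choice of $y_0$. For their side columns it holds because \eqref{det} makes $\kappa_u$ and $\kappa_v$ agree within distance $w$ of those columns.

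Thus equally labeled points receive equal colors, and we obtain a coloring of $\CF_{n,p,q}$. It respects $Y^R$ because each $\Psi(\kappa)$ lies in $Y^R$. \qed

\subsection{Proof of the positive direction}

Assume $\gcd(p,q)=1$. By Lemma~\ref{easy} it is enough to construct a continuous $\CF_{n,p,q}$-tiling.

Consider a partition of $\Z^2$ into rectangles, each carrying a word along its bottom side and a word along its top side. Call it \emph{matched} if every letter on a top side coincides, in name and position, with a letter on the bottom side of a rectangle directly above.

\begin{lem}\label{matched}
A matched partition into copies of $T_1,\dots,T_4$ is an $\CF_{n,p,q}$-tiling.
\end{lem}

\begin{proof}
Let $\Lambda(z)$ be the label given to $z$ by the tile whose box contains $z$. We must show that each tile agrees with $\Lambda$ on its whole enlarged box. In every row of a box $B$, another box starts immediately to the right of $B$, so there $\Lambda$ reads $\times_0,\dots,\times_{n-1}$, as required.

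Now follow a letter $\mathtt z$ of the top side of $B$ upward. It passes through copies of $T_1$ or $T_2$ until it meets the bottom of a copy of $T_3$ or $T_4$, if it ever does. So in each of the $n$ rows above $B$, its interval is occupied by a letter $\mathtt z$ of the bottom word of some tile, within the lowest $n$ rows of that tile. Next to the right comes another letter of that word or the start of another box. Hence $\Lambda$ reads $\hat{\mathtt z}$ on this interval and the following $n$ points.
\end{proof}

We need one result from \cite{GJKS}. It is Theorem 2.5.1 together with Lemma 2.3.2 there, taken with $n=1$ and with the vertical labels ignored.

\begin{thm}[\cite{GJKS}]\label{twelve}
Let $C,D$ be letters of coprime lengths $P,Q>1$. Then $F(2^{\Z^2})$ has a continuous matched partition into rectangles of twelve kinds, all of height at least $\min(P,Q)$, whose pairs of bottom and top words are among
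\[
(C,C),\quad(D,D),\quad(CD,DC),\quad(DC,CD),\quad(C^Q,D^P),\quad(D^P,C^Q).
\]
\end{thm}

We will choose $C$ and $D$ to be long words in $\la,\lb$ and subdivide these rectangles into our four tiles.

Write $u\Rightarrow v$ if $v$ is obtained from $u$ by finitely many steps, each replacing a subword equal to the bottom word of $T_3$ or $T_4$ by the corresponding top word. Apply $T_4$ once and then $T_3$ either $p+1$ times or $p$ times. This gives
\begin{equation}\label{moves}
\la^\mu\lb\la\Rightarrow\la^{\mu+1}\lb,\qquad
\la^\mu\lb\la\Rightarrow\la\lb\la^{\mu},\qquad
\la^\mu\lb\la\Rightarrow\la(\lb\la^q)^p\lb .
\end{equation}
The second move followed by $\mu-2$ uses of the first gives $\la^{2\mu}\lb\la\Rightarrow\la^{2\mu-1}\lb\la^2$. So a letter $\lb$ that is preceded by $\la^{2\mu}$ and followed by $\la$ can move one letter in either direction.

Call a word \emph{loose} if it has the form $\la^{g_0}\lb\la^{g_1}\cdots\lb\la^{g_k}$ with $k\ge1$ and all $g_i\ge2\mu$. We call $k$ its \emph{rank}.

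\begin{lem}\label{loose}
If $u$ and $v$ are loose and $|u|=|v|$, then $u\Rightarrow v$.
\end{lem}

\begin{proof}
Suppose first that the ranks are equal. Then the sums $\sum g_i$ are equal. We can pass from $u$ to $v$ through loose words by transferring one unit at a time between adjacent $g_i$, and each transfer is one of the moves just described.

In general the ranks are congruent modulo $p$, because $\gcd(p,q)=1$. From a loose word of rank $k+p$, with $k\ge1$, we reach one of rank $k$ as follows. Move the $(p-1)$st $\lb$ to the right until it touches the $p$th, then do the same with the $(p-2)$nd, and so on. Then apply $T_3$ to the resulting $\lb^p$.

It remains to go from rank $k$ to rank $k+p$, given that a loose word of rank $k+p$ and the same length exists. Under this assumption the word of rank $k$ contains at least $2\mu(k+p+1)+q$ letters $\la$. By the first paragraph we may assume $g_1=2\mu+1$ and $g_2=\dots=g_k=2\mu$, so that $g_0\ge2\mu(p+1)+q-1$. The third move in \eqref{moves}, applied to the first $\lb$, produces
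\[
\la^{g_0-\mu+1}(\lb\la^q)^p(\lb\la^{2\mu})^k .
\]
For $1\le i\le p+1$, the number of letters $\la$ to the left of the $i$th $\lb$ is
\[
g_0-\mu+1+(i-1)q\ \ge\ 2\mu(p+1)-(p+1-i)q\ \ge\ 2\mu i .
\]
For $i=1,\dots,p$ in turn, move the $i$th $\lb$ to the left until this number is exactly $2\mu i$. The result is loose and has rank $k+p$.
\end{proof}

Say that $(u,v)$ is \emph{realized at height $h$} if the $|u|\times h$ rectangle has a matched partition into our four tiles whose bottom spells $u$ and whose top spells $v$. If $u\Rightarrow v$, then $(u,v)$ is realized at all large heights. Indeed, each step takes a strip of height $p$, and letters not being rewritten are carried upward by stacks of $T_1$ and $T_2$. Realizations of equal height can also be placed side by side.

Let $\xi=\la^{2\mu}\lb\la^{2\mu}$ and $\eta=\xi\la$. Their lengths are $s=4\mu p+q$ and $t=s+p$. By Lemma~\ref{loose} there is $h_0$ such that the four pairs
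\begin{equation}\label{basic}
(\xi\eta,\eta\xi),\quad(\eta\xi,\xi\eta),\quad(\xi^t,\eta^s),\quad(\eta^s,\xi^t)
\end{equation}
are realized at every height $h\ge h_0$. Choose a multiple $k\ge h_0$ of $p$, and put
\[
C=\xi^{1+tk},\qquad D=\eta^{1+sk},\qquad P=|C|=s+stk,\qquad Q=|D|=P+p.
\]
Then $\gcd(P,Q)=\gcd(s,p)=1$ and $P\ge h_0$. With $N=(1+tk)(1+sk)$ we have
\[
CD=(\xi^t)^k\,\xi\eta\,(\eta^s)^k,\quad DC=(\eta^s)^k\,\eta\xi\,(\xi^t)^k,\quad C^Q=(\xi^t)^N,\quad D^P=(\eta^s)^N .
\]
Placing realizations of the pairs \eqref{basic} side by side, we see that all six pairs in Theorem~\ref{twelve} are realized at every height $h\ge P$.

Subdivide each of the twelve kinds of rectangle in one fixed such way. The result is a continuous matched partition into $T_1,\dots,T_4$, and Lemma~\ref{matched} completes the proof of Theorem~\ref{four}. \qed

\section{Higher dimensions}\label{s:high}

\subsection{Statement of the theorem}\label{ss:state}

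Fix $d$, $n$ and a triple $\bp=(p_0,p_1,p_2)$ of integers greater than $1$, with subscripts read modulo $3$. Put $m=d+1$ and $L=p_0p_1p_2$. A function on $\Z^d$ is \emph{$N$-periodic} if it is invariant under $N\Z^d$. A \emph{grid} of period $N$ is a coset $H\subseteq\Z$ of $N\Z$. Its \emph{frame} is the set of points of $\Z^d$ that have some coordinate in $H+[0,n)$.

For $k=im+j$ with $0\le i<3$ and $0\le j<m$, and for $0\le l<m$, define
\begin{align*}
N_k&=p_ip_{i+1},& o_k&=j\lfloor N_k/m\rfloor,& H_k&=o_k+N_k\Z,\\
&&o_{k,l}&=o_k+N_k\lfloor lL/(mN_k)\rfloor,& H_{k,l}&=o_{k,l}+L\Z .
\end{align*}
Note that $H_{k,l}\subseteq H_k$ and $|o_{k,l}-lL/m|<N_k$.

\begin{defn}\label{array}
A \emph{$\bp$-array} is a family of functions $y_{k,l}$ on $\Z^d$, for $k\in\Z/3m\Z$ and $0\le l\le m$, in which $y_{k,m}$ does not depend on $k$ and the following hold.
\begin{enumerate}
\item[(a)] Each $y_{k,l}$ is $L$-periodic, each $y_{k,0}$ is $N_k$-periodic, and each $y_{im,0}$ is $p_i$-periodic.
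\item[(b)] The functions $y_{k,0}$ and $y_{k+1,0}$ agree on the frame of $H_k$.
\item[(c)] For $l<m$, the functions $y_{k,l}$, $y_{k+1,l}$, $y_{k,l+1}$, $y_{k+1,l+1}$ agree on the frame of $H_{k,l}$.
\end{enumerate}
\end{defn}

An array is thus a coloring of $3m^2+1$ discrete tori glued along frames. Let $V$ be the finite set obtained by this gluing. The quotient maps $\lambda_{k,l}\colon\Z^d\to V$ form an array, and every array is $(g\circ\lambda_{k,l})$ for some map $g$ on $V$.

We next cut the tori into boxes. Take a triangle $\Delta$, and mark points $(k,0)$ in cyclic order on its boundary so that $(im,0)$ is the $i$th corner. Let $(k,l)$ be the point a fraction $l/m$ of the way from $(k,0)$ to the center. The quadruples in (c) span the $3m^2$ two-dimensional cells of a subdivision of $\Delta$. We write $\tau\le\sigma$ if the cell $\tau$ is a face of the cell $\sigma$.

Put $N_\sigma=p_i$ if $\sigma$ is the $i$th corner, $N_\sigma=p_ip_{i+1}$ for the other cells in the side from corner $i$ to corner $i+1$, and $N_\sigma=L$ for all remaining cells. Give each cell a grid $H_\sigma$ of period $N_\sigma$ as follows. Boundary edges get the grids $H_k$, and two-dimensional cells get the grids $H_{k,l}$. An inner edge gets the grid of one adjacent two-dimensional cell, and a vertex $u$ gets $N_u\Z$. Then:
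\begin{enumerate}
\item[(G1)] $\lambda_u$ is $N_u$-periodic for each vertex $u$, and $N_\tau$ divides $N_\sigma$ whenever $\tau\le\sigma$;
\item[(G2)] if $u,u'$ are vertices of $\sigma$, then $\lambda_u=\lambda_{u'}$ on the frame of $H_\sigma$.
\end{enumerate}

A \emph{schedule} is a sequence $\bS=(S_1,\dots,S_d)$ of nonempty chains of cells such that $\max S_i\le\min S_{i+1}$ for $i<d$. Let $\Pi_\bS$ be the partition of $\Z^d$ into the boxes $\prod_i[s_i,t_i)$, where $s_i<t_i$ are consecutive points of $\bigcup_{\sigma\in S_i}H_\sigma$. Fix a vertex of each cell, and let $\lambda_\bS=\lambda_u$, where $u$ is the chosen vertex of $\min S_1$. The tile system $\CT_{n,\bp}$ consists of the boxes $B\in\Pi_\bS$, labeled by the restriction of $\lambda_\bS$ to $B^+$, for all schedules $\bS$.

\begin{lem}
The system $\CT_{n,\bp}$ has at most $576(d+1)^4$ tiles.
\end{lem}

\begin{proof}
The cells of a schedule lie in a chain consisting of a vertex, an edge and a two-dimensional cell. There are at most $24m^2$ such chains. Given one, there are three choices for $\min S_1$, and this choice determines $u$.

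For a box of $\Pi_\bS$, pick $\sigma_i,\sigma_i'\in S_i$ with $s_i\in H_{\sigma_i}$ and $t_i\in H_{\sigma'_i}$. Let $N$ be the smaller of the two periods, which divides the larger. Then $0<t_i-s_i\le N$, and the pair $(\sigma_i,\sigma_i')$ determines $t_i-s_i$ modulo $N$. By (G1) it also determines $s_i$ modulo $N_u$. So $u$ and these pairs determine the tile.

Sorting each pair gives a nondecreasing sequence of length $2d$ in a three-element chain. There are $\binom{2d+2}{2}\le2m^2$ such sequences. At most two pairs have distinct entries, so each sorted sequence arises in at most four ways. The total is at most $24m^2\cdot3\cdot2m^2\cdot4$.
\end{proof}

\begin{thm}[Tiles theorem for $\Z^d$]\label{main}
For a subshift of finite type $Y\subseteq\Sigma^{\Z^d}$ of width at most $n$, these conditions are equivalent.
\begin{enumerate}
\item $Y$ is continuously solvable.
\item For some pairwise coprime $p_0,p_1,p_2$, the system $\CT_{n,\bp}$ has a coloring that respects $Y$.
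\item For some pairwise coprime $p_0,p_1,p_2$, there is a $\bp$-array of points of $Y$.
\item For all sufficiently large $p_0,p_1,p_2$, there is a $\bp$-array of points of $Y$.
\end{enumerate}
\end{thm}

An array $(g\circ\lambda_{k,l})$ of points of $Y$ gives a coloring $g$ that respects $Y$. So (4)$\Rightarrow$(3)$\Rightarrow$(2), and it remains to prove (1)$\Rightarrow$(4) and (2)$\Rightarrow$(1).

\subsection{Proof of the negative direction}

Apply Lemma~\ref{rule} with $K=3(2r+1)^d$, and assume $p_i\ge m(n+2w+r)$ for each $i$. Greedy coloring of the finite tori gives $p_i$-periodic $r$-proper colorings $\kappa_i$ that use three disjoint sets of $(2r+1)^d$ colors. Any coloring that agrees at each point with one of $\kappa_0,\kappa_1,\kappa_2$ is then $r$-proper.

We pass from one $\kappa_i$ to the next by means of $d+1$ shifted grids, a familiar device from dimension theory. Put $D_k=H_k+[-w,n+w)$. For fixed $i$ the $m$ sets $D_{im+j}$ are pairwise disjoint. A point $z\in\Z^d$ has only $d<m$ coordinates, so there is a least $j=\tau_i(z)\in[0,m)$ such that no coordinate of $z$ lies in $D_{im+j}$. For $0\le j\le m$ let
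\[
\kappa_{im+j,0}(z)=\begin{cases}\kappa_{i+1}(z)&\text{if }\tau_i(z)<j,\\ \kappa_i(z)&\text{otherwise.}\end{cases}
\]
This coloring is $p_ip_{i+1}$-periodic. It equals $\kappa_i$ for $j=0$ and $\kappa_{i+1}$ for $j=m$. Moreover, $\kappa_{k,0}$ and $\kappa_{k+1,0}$ agree at every point that has a coordinate in $D_k$.

For $0\le l<m$, let $D'_l$ be the set of integers at distance less than $L/(2m)$ from $lL/m+L\Z$. These sets are also pairwise disjoint. Since $L/N_k\ge4m$, we have $L/(2m)\ge2N_k\ge N_k+n+w$. Therefore
\begin{equation}\label{inside}
H_{k,l}+[-w,n+w)\subseteq D_k\cap D'_l .
\end{equation}
Let $\tau'(z)$ be the least $l$ such that no coordinate of $z$ lies in $D'_l$. For $0\le l\le m$, put $\kappa_{k,l}(z)=\kappa_0(z)$ if $\tau'(z)<l$, and $\kappa_{k,l}(z)=\kappa_{k,0}(z)$ otherwise. These colorings are $L$-periodic, and $\kappa_{k,m}=\kappa_0$. The four colorings indexed as in Definition~\ref{array}(c) agree at every point that has a coordinate in $D_k\cap D'_l$.

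By \eqref{inside}, the agreements required in (b) and (c) hold for the $\kappa_{k,l}$ on the $w$-neighborhoods of the frames. Hence $y_{k,l}=\Phi(\kappa_{k,l})$ is a $\bp$-array of points of $Y$. \qed

\subsection{Three periods suffice}

From now on $p_0,p_1,p_2$ are pairwise coprime. Put
\[
G_i=\Z^d/p_i\Z^d,\qquad G=\Z^d/L\Z^d=G_0\times G_1\times G_2,\qquad J=G_0*G_1*G_2 .
\]
Here $J$ is the join of three finite sets. It is a simply connected two-dimensional complex, homotopy equivalent to a wedge of $2$-spheres. The group $G$, and hence $\Z^d$, acts on $J$, and $G$ permutes the triangles simply transitively. The next lemma is our version of the construction in \cite{CF}.

\begin{lem}\label{null}
There is a $G$-map $f\colon J\to J$ that is null-homotopic as an ordinary map.
\end{lem}

\begin{proof}
Let $n_i=|G_i|$, let $I_i\subseteq\Z[G_i]$ be the augmentation ideal, and let $\nu_i=\sum_{g\in G_i}(1-g)\in I_i$. Multiplication by $\nu_i$ acts on $I_i$ as the scalar $n_i$. The $2$-chains of $J$ form the module $\Z[G]$, and $H_2(J)=I_0\otimes I_1\otimes I_2$ inside it. In the same way, the $1$-chains of the connected graph $G_1*G_2$ form $\Z[G_1\times G_2]$, and its first homology is $I_1\otimes I_2$.

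Choose an integer $k$ such that $n_0$ divides $1+kn_1n_2$. Define an equivariant self-map of $G_1*G_2$ that fixes the vertices and sends the base edge to a path whose chain is $1+k\nu_1\nu_2$. On first homology it is the scalar $1+kn_1n_2$. Its join with the identity of $G_0$ is a $G$-map $f_0\colon J\to J$ that acts on $H_2(J)$ by the same scalar, a multiple of $n_0$. Define $f_1$ and $f_2$ symmetrically. Then $f_0f_1f_2$ acts on $H_2(J)$ as $c|G|$ for some integer $c$.

By the Hurewicz theorem $\pi_2(J)=H_2(J)$. Alter $f_0f_1f_2$ on a small disk inside the base triangle by adding a sphere of class $-c\nu_0\nu_1\nu_2$, and alter it equivariantly on the other triangles. The new map $f$ sends $\zeta\in H_2(J)$ to $c|G|\zeta-c\nu_0\nu_1\nu_2\zeta=0$. It therefore vanishes on $\pi_2(J)$. Since $J$ is homotopy equivalent to a wedge of $2$-spheres, $f$ is null-homotopic.
\end{proof}

Fix a metric on $J$.

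\begin{lem}\label{slow}
For all $\varepsilon>0$ and $R\ge1$ there is a locally constant $\beta\colon F\to J$ such that $\beta(v\cdot x)$ is at distance less than $\varepsilon$ from $v\cdot\beta(x)$ whenever $x\in F$ and $\|v\|\le R$.
\end{lem}

\begin{proof}
Let $k=8^d$, and let $E$ be the join of $k+1$ copies of $G$. We view $E$ as the set of probability vectors on $[0,k]\times G$ with at most one nonzero entry in each $\{c\}\times G$. The group $G$ permutes the simplices of $E$ freely.

We first construct a $G$-map $E\to J$, one skeleton at a time. There is certainly one on the vertices. If $h$ is a $G$-map on the $j$-skeleton, then $f\circ h$ is null-homotopic on the boundary of each $(j+1)$-simplex, by Lemma~\ref{null}. Extend $f\circ h$ over one such simplex in each orbit, and over the others by equivariance. After finitely many steps we have the required map. It is uniformly continuous, so it is enough to prove the lemma with $E$, under the $\ell_1$ metric, in place of $J$.

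Let $S$ be large, and take $M$ from Lemma~\ref{greedy}(b). A ball of radius $4S$ contains at most $8^d$ points of $M$. So there is a continuous $\chi\colon M\to[0,k]$ that separates points within distance $4S$. Writing $\delta_{c,g}$ for the basis vectors, put
\[
b(x)=\sum_{u:\ (-u)\cdot x\in M}\max(0,\,2S-\|u\|)\ \delta_{\chi((-u)\cdot x),\ u+L\Z^d}.
\]
The nonzero terms have distinct colors, and one of them has coefficient at least $S$. Hence $\beta(x)=b(x)/\|b(x)\|_1$ lies in $E$, and it is locally constant in $x$.

A given point of $M$ contributes to the same basis vector in $b(v\cdot x)$ and in $v\cdot b(x)$, with coefficients that differ by at most $\|v\|$. At most $2(k+1)$ points contribute. Thus
\[
\|\beta(v\cdot x)-v\cdot\beta(x)\|_1\le4(k+1)\|v\|/S,
\]
which is less than $\varepsilon$ for $\|v\|\le R$ once $S$ is large.
\end{proof}

For a finite poset $\CQ$, let $|\CQ|$ be its order complex, that is, the space of probability vectors on $\CQ$ supported on chains.

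\begin{lem}\label{patch}
Let $G$ act on a finite poset $\CQ$, and suppose there is a $G$-map $J\to|\CQ|$. Suppose each $\pi\in\CQ$ is given a partition $\Pi_\pi$ of $\Z^d$ into boxes with sides at most $L$, and a labeling $\lambda_\pi$ of $\Z^d$, such that:
\begin{enumerate}
\item[(i)] $\Pi_{v\cdot\pi}=\Pi_\pi-v$ and $\lambda_{v\cdot\pi}=v\cdot\lambda_\pi$ for all $v\in\Z^d$;
\item[(ii)] for any two comparable elements, one partition refines the other, and the two labelings agree on the collar of every box of the coarser partition.
\end{enumerate}
Then the system of all boxes $B\in\Pi_\pi$, labeled by $\lambda_\pi$ on $B^+$, has a continuous tiling.
\end{lem}

\begin{proof}
Let $J_\pi\subseteq J$ be the preimage of the set of vectors in $|\CQ|$ that have a largest entry at $\pi$. These compact sets cover $J$ and satisfy $v\cdot J_\pi=J_{v\cdot\pi}$. Sets with incomparable indices are disjoint, so they are at distance at least some $\varepsilon>0$. Take $\beta$ from Lemma~\ref{slow} for this $\varepsilon$ and $R=2(L+n)$. Let $\pi(x)$ be the first element, in a fixed enumeration of $\CQ$, with $\beta(x)\in J_{\pi(x)}$.

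Fix $x\in F$. For $z\in\Z^d$ put $\pi_z=(-z)\cdot\pi(z\cdot x)$. By the choice of $\beta$, the elements $\pi_z$ and $\pi_{z'}$ are comparable whenever $\|z-z'\|\le R$. Let $B_z$ be the box of $\Pi_{\pi_z}$ that contains $z$. If $B_z^+$ meets $B_{z'}^+$, then $\|z-z'\|\le R$. By (ii), any two of the boxes $B_z$ are therefore nested or disjoint, and the maximal ones partition $\Z^d$.

For each maximal box $B$, take the lexicographically first $z$ with $B_z=B$, and label $B^+$ by $\lambda_{\pi_z}$. Suppose two distinct maximal boxes have overlapping enlargements. Their elements of $\CQ$ are comparable. By \eqref{collar} the overlap lies in the collar of each box, in particular of the one from the coarser partition. By (ii) the labelings agree there.

We have built a tiling. The construction is equivariant by (i). The tile at the origin depends on only finitely many of the values $\pi(z\cdot x)$, so the construction is continuous.
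\end{proof}

\subsection{Proof of the positive direction}

By Lemma~\ref{easy} it is enough to show that $\CT_{n,\bp}$ has a continuous tiling.

Identify $\Delta$ with the base triangle of $J$, so that corner $i$ is $0\in G_i$. The translates of the cells of $\Delta$ subdivide $J$. The stabilizer in $\Z^d$ of a cell $\sigma$ of $\Delta$ is $N_\sigma\Z^d$. Let $\CQ$ be the set of schedules of cells of $J$, defined as in \S\ref{ss:state} and ordered by termwise inclusion.

We first construct a $G$-map $J\to|\CQ|$. Chains of cells are the simplices of the barycentric subdivision $J'$ of $J$. So $\CQ$ is the face poset of the subcomplex of $(J')^d$ formed by the products $S_1\times\dots\times S_d$ of schedules, and $|\CQ|$ is equivariantly homeomorphic to this subcomplex.

Let $t\in J'$ have barycentric coordinates $t_\sigma$. Split the real interval $[0,d]$ into consecutive intervals $I_\sigma$ of lengths $d\,t_\sigma$, in increasing order of $\sigma$. Let $t^{(i)}\in J'$ be the point whose $\sigma$-coordinate is the length of $I_\sigma\cap[i-1,i]$. The supports of $t^{(1)},\dots,t^{(d)}$ form a schedule. Hence $t\mapsto(t^{(1)},\dots,t^{(d)})$ is a continuous $G$-map into the subcomplex.

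All cells in an element of $\CQ$ are faces of its largest cell. So the element has the form $v\cdot\bS$ for a unique schedule $\bS$ in $\Delta$, with $v$ determined modulo $N_{\max S_d}\Z^d$. By (G1), both $\Pi_\bS$ and $\lambda_\bS$ are invariant under this lattice. We may therefore define
\[
\Pi_{v\cdot\bS}=\Pi_\bS-v,\qquad\lambda_{v\cdot\bS}=v\cdot\lambda_\bS,
\]
and condition (i) of Lemma~\ref{patch} holds.

To check (ii), we may translate and consider schedules $\bS,\bS'$ in $\Delta$ with $S_i\subseteq S'_i$ for all $i$. Then $\Pi_{\bS'}$ refines $\Pi_\bS$. A point in the collar of a box of $\Pi_\bS$ lies in the frame of $H_\sigma$ for some $\sigma\in\bigcup_iS_i$. Since $\min S_1'\le\min S_1\le\sigma$, the vertices that define $\lambda_\bS$ and $\lambda_{\bS'}$ are both vertices of $\sigma$. By (G2) the labelings agree at that point.

Lemma~\ref{patch} now gives a continuous $\CT_{n,\bp}$-tiling, and Theorem~\ref{main} is proved. \qed

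\section{Applications}\label{s:app}

\subsection{Tilings by three cubes}

Question 3.1.8 of \cite{GJKS} asks which sets of unlabeled tiles admit continuous tilings of $F(2^{\Z^2})$. The next result concerns the same question in higher dimensions.

\begin{thm}\label{cubes}
For every $d$ and all pairwise coprime $p_0,p_1,p_2>1$, the space $F(2^{\Z^d})$ has a continuous tiling by cubes of sides $p_0$, $p_1$ and $p_2$.
\end{thm}

\begin{proof}
Let $\CQ$ be the poset of simplices of $J$, so that $|\CQ|$ is equivariantly homeomorphic to $J$. For a face $\sigma$ of the base triangle, let $N_\sigma$ be the product of the $p_i$ over its corners, and let $\Pi_\sigma$ be the partition into the cubes $[0,N_\sigma)^d+z$ with $z\in N_\sigma\Z^d$. Put $\Pi_{v\cdot\sigma}=\Pi_\sigma-v$, and use a single label everywhere.

Lemma~\ref{patch} gives a continuous tiling by cubes whose sides are each divisible by some $p_i$. Subdivide each cube using the first such $p_i$.
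\end{proof}

The number three cannot be lowered when $d\ge2$. By \cite[Theorem 1.3]{CT}, two squares with sides greater than $1$ never tile $F(2^{\Z^2})$ continuously. A continuous tiling of $F(2^{\Z^d})$ by two cubes would yield such a tiling: extend each point of $F(2^{\Z^2})$ by zeros and restrict its tiling to the coordinate plane.

For $d\ge3$, the three cubes cannot tile a box whose sides are coprime to $L$. Indeed, let $\zeta_i$ be a primitive $p_i$th root of unity. The function $\zeta_0^{z_1}\zeta_1^{z_2}\zeta_2^{z_3}$ sums to zero over each tile, but not over such a box. By contrast, Theorems~\ref{cubes} and~\ref{main} show that the three cubes tile the torus $\Z^d/N\Z^d$ for every large $N$.

\subsection{How many tiles are needed}

By a \emph{tiles theorem} we mean a family of tile systems, each taken with respect to some basis of $\Z^d$, with two properties. Every member has a continuous tiling, and every continuously solvable $Y$ is respected by a coloring of some member of sufficient width.

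Let $Y$ consist of the colorings with $3^d$ colors that are injective on each translate of $\{0,1\}^d$. It is continuously solvable by Lemma~\ref{greedy}. So for $d\ge2$ every tiles theorem has a member that satisfies the hypothesis of the next result. A \emph{torus tile} is a tile whose labeling is periodic, in each coordinate direction, with period the corresponding side of its box.

\begin{thm}\label{lower}
Let $d\ge2$, and let $\CT$ be a tile system of width $n$ that has a continuous tiling. Suppose every translate of $[0,n]^d$ inside an enlarged box carries at least three different labels. Then $\CT$ has at least three tiles, and at least two of its tiles are not torus tiles.
\end{thm}

\begin{proof}
Code a $\CT$-tiling by recording at each point its tile and its position in that tile. The codes form a continuously solvable subshift of finite type. By Theorem~\ref{main} there are distinct primes $p,q$ and $pq$-periodic tilings $y_0,\dots,y_m$ such that $y_0$ is $p$-periodic, $y_m$ is $q$-periodic, and for each direction $j$, consecutive tilings have the same code on some hyperplane $\{z_j=t\}$.

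Put $W_j=\{v\in[0,n]^d:v_j<n\}$. The \emph{$j$-type} of a point $z$ is the pattern of labels on $z+W_j$. For a tile $T$ with box $\prod_i[s_i,t_i)$, consider the points $z$ with $z_i\in[s_i,t_i)$ for all $i\ne j$. Call such a point a \emph{lower $j$-point} if $z_j=s_j$, and an \emph{upper $j$-point} if $z_j=t_j$. The tile determines the $j$-types of these points. For a $j$-type $e$, let $\partial_e(T)$ be the number of upper $j$-points of type $e$ minus the number of lower $j$-points of type $e$. Call $T$ \emph{balanced} if $\partial_e(T)=0$ for all $j$ and $e$. Torus tiles are balanced.

\emph{Step 1: some $y_k$ uses an unbalanced tile.} Suppose not, and fix a $j$-type $e$. Project each point, in direction $j$, to a lower $j$-point of its own tile. Let $\phi(k,t)$ be the proportion of points of the hyperplane $\{z_j=t\}$ whose projection in $y_k$ has type $e$.

When $t$ increases by one, some tiles end and others begin. The upper $j$-points of the former are exactly the lower $j$-points of the latter. Since all tiles are balanced, $\phi(k,t)$ does not depend on $t$. The common hyperplanes then show that it does not depend on $k$. Its value is an integer multiple of both $p^{1-d}$ and $q^{1-d}$, so it is $0$ or $1$. Consequently, for each $j$, all lower $j$-points in $y_0$ have the same type $\omega_j$.

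If in some direction $i$ all tiles of $y_0$ have side $1$, then every point is a lower $i$-point. The labeling is then constant, contrary to the hypothesis. So for each $i$ some tile has side at least $2$ in direction $i$. Comparing two adjacent lower $j$-points of that tile shows that $\omega_j$ is constant in direction $i$ whenever $j\ne i$. Thus $\omega_j(v)$ depends only on $v_j\in[0,n)$.

At the lowest corner $s$ of any tile, all the types $\omega_j$ occur together, so they agree on $[0,n)^d$. Since $d\ge2$, they are all constant, with the same value. The sets $W_j$ cover all but one point of $[0,n]^d$. Hence $s+[0,n]^d$ carries at most two labels, a contradiction.

\emph{Step 2: counting.} Suppose a periodic tiling has $n_T$ copies of $T$ in each period. Every upper $j$-point is a lower $j$-point of another tile, and conversely, so
\[
\sum_Tn_T\,\partial_e(T)=0\quad\text{for every type }e.
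\]
By Step 1 there are therefore tiles $T,T'$ and a type $e$ with $\partial_e(T)>0>\partial_e(T')$. Neither $T$ nor $T'$ is a torus tile.

If these were the only tiles, then in every periodic tiling $(n_T,n_{T'})$ would be a multiple of one fixed pair $(c,c')$ of coprime positive integers. Let $B,B'$ be their boxes. The integer $c|B|+c'|B'|\ge2$ would divide both $p^d$ and $q^d$, which is impossible.
\end{proof}

The tiles $T_1$ and $T_2$ of $\CF_{n,p,q}$ are torus tiles. So Theorem~\ref{four} is optimal among tiles theorems whose systems contain at least two torus tiles, a class that includes the Twelve Tiles Theorem. Without this restriction a gap of one remains.

\begin{ques}
Is there a tiles theorem for $\Z^2$ with three tiles? Must the number of tiles in a tiles theorem for $\Z^d$ tend to infinity with $d$?
\end{ques}

\end{document}
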